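\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\newcommand\LL{{\mathcal L}}
\newcommand\UU{{\mathcal U}}
\newcommand\QQQ{{\mathbb Q}}
\newcommand\RRR{{\mathbb R}}
\newcommand\CCC{{\mathbb C}}
\newcommand\lh{\mathrm{lh}}
\newcommand\re{\operatorname{Re}}
\newcommand\cat{{}^{\frown}}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\iv{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conditions}[theorem]{Conditions}

\newenvironment{proof}{\textbf{Proof.}}{\hfill$\square$\medskip}
\newenvironment{proofof}[1]{\medskip\textbf{Proof of #1.}}{\hfill$\square$\medskip}

\begin{document}

\title{Aronszajn Compacta from Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hart and Kunen that
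$\diamondsuit$ yields hereditarily separable, hereditarily Lindel\"of
Aronszajn compacta, in all six of its forms.
For the basic theorem, a Suslin tree suffices.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Spaces are Hausdorff throughout. HS and HL stand for hereditarily
separable and hereditarily Lindel\"of. The following notion is due to
Hart and Kunen \cite{HK}.

\begin{definition}
\label{def-ar}
Let $X \subseteq [0,1]^{\omega_1}$ be closed, and let $\LL_\alpha$ be the
set of fibers of the projection $X \to [0,1]^\alpha$ which have more than
one point. Then $X$, or any copy of it, is an \emph{Aronszajn compactum}
iff $X$ is first countable, $w(X) = \aleph_1$, and $\LL_\alpha$ is
countable for all $\alpha$ in some club $C$. The \emph{associated tree}
has levels $\LL_\alpha$ for $\alpha \in C$, each fiber lying above the
fibers of earlier levels which contain it.
\end{definition}

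In Section \ref{sec-constr} we prove:

\begin{theorem}
\label{thm-basic}
If there is a Suslin tree, and in particular if $\diamondsuit$ holds,
then some Aronszajn compactum is both HS and HL.
\end{theorem}

Under $\diamondsuit$, this is Theorem 1.6 of \cite{HK}. Theorem 5.8 of
\cite{HK} adds that the tree can be Suslin or special, and that the space
can be zero dimensional, or a locally connected continuum of dimension
$1$ or $\infty$. All of this is recovered in Theorem \ref{thm-refined}.

The proof in \cite{HK} builds the tree and the space together, subject to
nineteen conditions. It uses $\diamondsuit$ to anticipate each closed set,
which must then be protected at all later stages. Here the tree is given
first, the points of the space are listed explicitly, and there are three
conditions. No closed set is anticipated, because the nodes at which a
closed set is undecided form a subtree which omits an immediate successor
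of every node. In a Suslin tree, such a subtree is countable for a
trivial reason. The same holds in a suitable special tree, which is easily
built from $\diamondsuit$. For the locally connected examples, a
twist of the plane and classical facts about the $2$--sphere replace
the lemmas on Menger sponges and Hilbert cubes used in \cite{HK}.

Replacing points by compacta on which nearby points oscillate is
Fedorchuk's method of resolutions \cite{Fe}, and obtaining HS and HL from
irreducible maps is also the strategy of \cite{HK}. The closest earlier
construction is that of Banakh, Fedorchuk, Nikiel, and Tuncali
\cite{BFNT}, who obtained a non-metrizable HS Suslinian continuum from a
Suslin tree. As we recall their method, it too fixes the tree first and
inserts a compactum irreducibly at each node, and we claim no credit for
that plan. The argument of Lemma \ref{lemma-main} needs neither
connectedness nor the chain condition on the tree, so it covers the zero
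dimensional and special cases as well. We do not answer the question in
\cite{HK} of whether ZFC alone provides an HL Aronszajn compactum.

\section{Resolving a Tree}
\label{sec-resolve}

We write $\lh(t)$ for the length of a sequence $t$, and $s < t$ when $s$
is a proper initial segment of $t$. A \emph{subtree} is a subset closed
under initial segments. $T_\alpha$ is level $\alpha$ of $T$, and
$T_{<\alpha}$ is the union of the earlier levels.

\begin{definition}
A \emph{stout tree} is an Aronszajn subtree $T$ of $\omega^{<\omega_1}$
such that $t \cat n \in T$ for all $t \in T$ and $n \in \omega$, and
every uncountable subtree of $T$ contains all the immediate successors of
some node.
\end{definition}

For the rest of this section, fix a stout tree $T$. For each
$\xi < \omega_1$, fix also a non-empty compact metric space $K_\xi$
without isolated points, and a countable dense $D_\xi \subseteq K_\xi$.
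By the Baire category theorem, $K_\xi \setminus D_\xi$ is dense too.
Identifying $\omega$ with $D_\xi$ in coordinate $\xi$, we regard the nodes
as sequences with $t(\xi) \in D_\xi$. Write $K_t = K_{\lh(t)}$ and
$D_t = D_{\lh(t)}$.

\begin{notation}
$X$ is the set of sequences $x$, with each $x(\xi) \in K_\xi$, such that
$x \notin T$ but all proper initial segments of $x$ are in $T$.
For $u \in T \cup X$, the \emph{cone} $[u]$ is $\{x \in X : u \le x\}$.
For $t \in T$, let
$I_t = \{t \cat k : k \in K_t \setminus D_t\} \subseteq [t]$.
\end{notation}

So, a point of $X$ either lies in some $I_t$ or has countable limit
length. The cone $[u]$ is infinite if $u \in T$, and is $\{u\}$ if
$u \in X$.

\begin{definition}
A \emph{ladder} to $t \cat d \in T$ is a sequence of points
$x_n = t \cat k_n \in I_t$ with $k_n \to d$. A \emph{ladder} to a
$u \in T \cup X$ of limit length is a sequence of points
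$x_n \in I_{u \res \alpha_n}$, where the $\alpha_n$ increase strictly to
$\lh(u)$.
\end{definition}

Ladders exist in both cases, and a subsequence of a ladder is a ladder.

We give $X$ the weakest topology making certain functions
$h_t : X \to K_t$, for $t \in T$, continuous. For $u \in T \cup X$, put
\[
p_u(x) = \langle h_{u \res \xi}(x) : \xi < \lh(u) \rangle
\ \in\ \textstyle\prod_{\xi < \lh(u)} K_\xi \ \ .
\]
Note that this product is compact and metrizable.

\begin{conditions}
\label{cond}
For each $t \in T$:
\begin{itemize}
\item[1.] $h_t(x) = x(\lh(t))$ for $x \in [t]$.
\item[2.] $h_t = g_t \circ p_t$ on $X \setminus [t]$, for some continuous
$g_t : p_t(X) \setminus \{t\} \to K_t$.
\item[3.] If $t \ne \emptyset$, there is a ladder $\langle x_n \rangle$ to
$t$ such that every point of $K_t$ is a cluster point of
$\langle h_t(x_n) \rangle$.
\end{itemize}
\end{conditions}

By (1), $p_u(x)$ agrees with $x$ up to and including the first place where
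$x$ and $u$ differ, and $p_u(x) = u$ if $x \in [u]$. Hence
$p_u\iv\{u\} = [u]$, so that (2) makes sense and cones are closed. Also,
if $\langle x_n \rangle$ is a ladder to $u$, then $p_u(x_n) \ne u$ and
$p_u(x_n) \to u$. These remarks use only the $h_s$ with $s < u$.

\begin{lemma}
\label{lemma-fibers}
Assume $(1)$ and $(2)$. Then $X$ is compact Hausdorff. If $A$ is a subtree
of $T$, the fibers of $\pi_A := \langle h_t : t \in A \rangle$ are the
cones $[u]$ with $u$ minimal in $(T \cup X) \setminus A$.
\end{lemma}
\begin{proof}
These cones partition $X$. Points in different cones split at some
$t \in A$, and then $h_t$ separates them. If $x,y$ lie in the same cone
$[u]$, then $h_t(x) = h_t(y)$ for $t \in A$, by induction on $\lh(t)$:
use (1) if $t < u$; otherwise $x,y \notin [t]$, and (2) applies.
Taking $A = T$ shows that $X$ is Hausdorff.

Let $\UU$ be an ultrafilter on $X$, and let $k_t = \lim_\UU h_t$. Define
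$x(\xi) = k_{x \res \xi}$ for as long as $x \res \xi \in T$. Since $T$ is
Aronszajn, this stops, with $x \in X$. We check by induction on $\lh(t)$
that $h_t(x) = k_t$, so that $\UU$ converges to $x$. For $t < x$, this is
(1). For other $t$, induction gives $\lim_\UU p_t = p_t(x) \ne t$. Thus
$X \setminus [t] \in \UU$, and $k_t = g_t(p_t(x)) = h_t(x)$ by (2).
\end{proof}

Say that a map $f$ between compacta \emph{pins} $x$ iff
$f\iv\{f(x)\} = \{x\}$. Since $f$ is closed, the preimages of
neighborhoods of $f(x)$ then form a local base at $x$. In particular, $f$
is an embedding on the set of points which it pins. For example, $p_x$
pins $x$, and $(p_t,h_t)$ pins every point of $I_t$.

\begin{lemma}
\label{lemma-dense}
Assume $(1)$--$(3)$. For each $s \in T$, $I_s$ is dense in $[s]$, and
$[s]$ is separable.
\end{lemma}
\begin{proof}
Let $F$ be the closure of $I_s$. We show by induction that
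$I_t \subseteq F$ for all $t \ge s$ in $T$. If $t > s$, then by induction
$F$ contains a tail of the ladder in (3). So the compact set
$(p_t,h_t)(F)$ contains $\{t\} \times K_t$. Since $(p_t,h_t)$ pins the
points of $I_t$, they lie in $F$.

Any remaining $x \in [s]$ has limit length. A ladder to $x$ is eventually
in $F$, and converges to $x$ because $p_x$ pins $x$. Thus $F = [s]$.
Finally, $I_s$ is second countable, being embedded by $(p_s,h_s)$.
\end{proof}

\begin{lemma}
\label{lemma-main}
Assume $(1)$--$(3)$. Then $X$ is an HS and HL Aronszajn compactum, and its
associated tree is the restriction of $T$ to a club of levels.
\end{lemma}
\begin{proof}
Let $F \subseteq X$ be closed, and consider the subtree
\[
A = \{t \in T : [t] \text{ meets both } F \text{ and } X \setminus F\}
\ \ .
\]
Suppose that $A$ contains all the immediate successors of $t$; then
$t \in A$. The compact set $h_t(F \cap [t])$ contains $D_t$, so it equals
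$K_t$. Hence $I_t \subseteq F$, and $[t] \subseteq F$ by Lemma
\ref{lemma-dense}, a contradiction. Since $T$ is stout, $A$ is countable.

So $\pi_A$ maps $X$ into a compact metric space, and by Lemma
\ref{lemma-fibers}, $F$ is a union of fibers of $\pi_A$. Therefore
$F = \pi_A\iv(\pi_A(F))$ is a $G_\delta$. Also, $T \setminus A$ has only
countably many minimal nodes, as their lengths are bounded. Thus $F$
consists of countably many cones, each separable, together with a second
countable set of points pinned by $\pi_A$. So $F$ is separable.

Since $X$ is compact and its closed sets are $G_\delta$ sets, $X$ is HL
and first countable. In a first countable space, a set with separable
closure is separable, so $X$ is HS.

Now embed each $K_\xi$ in $[0,1]^\omega$, so that $\pi_T$ embeds $X$ in
$[0,1]^{T \times \omega}$, and list $T \times \omega$ in type $\omega_1$.
For a club of $\alpha$, the first $\alpha$ indices are exactly those in
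$T_{<\alpha} \times \omega$. For these $\alpha$, Lemma \ref{lemma-fibers}
gives $\LL_\alpha = \{[t] : t \in T_\alpha\}$, which is countable and
non-empty. This identifies the associated tree. It also shows that no
countable set of coordinates separates the points of $X$, so
$w(X) = \aleph_1$.
\end{proof}

\section{Constructing the Examples}
\label{sec-constr}

It remains to supply the tree and the functions $h_t$.

\begin{lemma}
\label{lemma-suslin}
If there is a Suslin tree, then there is a stout one.
\end{lemma}
\begin{proof}
By the usual normalization (\cite{Je}, Chapter 9), there is a Suslin
subtree $T$ of $\omega^{<\omega_1}$ closed under all $t \mapsto t \cat n$.
Suppose that a subtree $A$ omits an immediate successor $t'$ of each
$t \in A$. The $t'$ are distinct minimal elements of $T \setminus A$, so
they form an antichain. Hence $A$ is countable.
\end{proof}

\begin{lemma}
\label{lemma-zero}
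For any stout tree, if every $K_\xi$ is the Cantor set, then $(1)$--$(3)$
can be satisfied, and $\dim(X) = 0$.
\end{lemma}
\begin{proof}
Define $h_t$ by recursion on $\lh(t)$; (1) determines $h_\emptyset$. For
$t \ne \emptyset$, take a ladder $\langle x_n \rangle$ to $t$, thinned so
that the points $p_t(x_n)$ are distinct. In $\prod_{\xi < \lh(t)} K_\xi$,
choose disjoint clopen sets $U_n \ni p_t(x_n)$ which omit $t$ and have
diameters tending to $0$. List $D_t$ as $\{d_n : n \in \omega\}$. Let
$g_t$ be $d_n$ on $U_n$, and $d_0$ off $\bigcup_n U_n$. The $U_n$ converge
to $t$, so $g_t$ is locally constant away from $t$. Define $h_t$ by (1)
and (2). Then $h_t(x_n) = d_n$, giving (3). Since $X$ is a compact
subspace of a product of Cantor sets, $\dim(X) = 0$.
\end{proof}

\begin{proofof}{Theorem \ref{thm-basic}}
Apply Lemmas \ref{lemma-suslin}, \ref{lemma-zero}, and \ref{lemma-main}.
That $\diamondsuit$ implies the existence of a Suslin tree is Jensen's
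theorem \cite{Jen}.
\end{proofof}

The rest of the paper concerns the refinements. Marun \cite{Ma} used
$\diamondsuit$ to build a special Aronszajn tree, infinitely splitting,
with no uncountable finitely splitting subtree. The next lemma is a
variant of that result.

\begin{lemma}
\label{lemma-special}
Assuming $\diamondsuit$, there is a special stout tree.
\end{lemma}
\begin{proof}
By $\diamondsuit$, fix sets $A_\delta$ such that whenever
$A \subseteq \omega^{<\omega_1}$ has countable levels,
$A \cap \omega^{<\delta} = A_\delta$ for some limit $\delta < \omega_1$.
We build countable levels $T_\alpha$ and a map $\varphi : T \to \QQQ$ with:
\begin{itemize}
\item[i.] $\varphi(t \cat n) = \varphi(t)$; and
$\varphi(s) < \varphi(t)$ whenever $s < t$ and $\lh(t)$ is a limit.
\item[ii.] If $t \in T_{<\alpha}$ and $\varphi(t) < q \in \QQQ$, then
$\varphi(u) < q$ for some $u \in T_\alpha$ above $t$.
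\end{itemize}
Start with $\varphi(\emptyset) = 0$. Successor levels are determined, and
preserve (ii).

At a limit $\delta$, list the pairs $(t,q)$ with $t \in T_{<\delta}$ and
$\varphi(t) < q \in \QQQ$ in type $\omega$, and treat them in turn. Choose
an immediate successor $t'$ of $t$, outside $A_\delta$ if possible. Choose
an immediate successor $t''$ of $t'$ which is below none of the finitely
many nodes already put into $T_\delta$. Fix a rational $r$ with
$\varphi(t) < r < q$. Applying (ii) along a sequence cofinal in $\delta$,
extend $t''$ to a $u$ of length $\delta$ whose proper initial segments
are in $T_{<\delta}$ and have $\varphi$--values less than $r$. Put $u$
into $T_\delta$, with $\varphi(u) = r$.

By (i), nodes with the same $\varphi$--value whose lengths have the same
finite part form an antichain. So $T$ is a special Aronszajn tree. If a
subtree $A$ omits an immediate successor of every node, take a limit
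$\delta$ with $A \cap T_{<\delta} = A_\delta$. Every node of $T_\delta$
extends some $t' \notin A$, so $A \subseteq T_{<\delta}$ is countable.
\end{proof}

\section{Locally Connected Examples}
\label{sec-conn}

A map is \emph{monotone} iff its fibers are connected. Under a monotone
surjection of compacta, connected sets have connected preimages. So, if
such a map pins $x$ and its range is locally connected, then its domain is
locally connected at $x$.

We use two standard facts about covering dimension (see \cite{En}):
the property $\dim \le 1$ passes to inverse limits of compacta, and to
metric spaces which are countable unions of closed sets with this
property. We also use two classical facts about the sphere $S^2$:
\begin{itemize}
\item[A.] The limit of an inverse sequence of $2$--spheres with monotone
onto bonding maps is a $2$--sphere. Indeed, such maps are uniform limits
of homeomorphisms by Youngs \cite{Yo}. By Brown \cite{Br}, an inverse
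sequence of copies of one compact metric space, with bonding maps that are
uniform limits of homeomorphisms, has that space as its limit.
\item[B.] If countably many disjoint closed disks in $S^2$ have diameters
tending to $0$, then collapsing each of them to a point yields a
$2$--sphere. This is a case of Moore's theorem \cite{Mo}.
\end{itemize}

\begin{lemma}
\label{lemma-conn}
Assume $(1)$ and $(2)$.
\begin{itemize}
\item[a.] If all $K_\xi$ are connected, then so are all cones. Hence $X$
is connected, and all the maps $\pi_A$ and $p_u$ are monotone.
\item[b.] If all $\dim(K_\xi) \le 1$, then $\dim(X) \le 1$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), suppose that $[s]$ is the disjoint union of non-empty closed sets
$F,G$. Call $u \ge s$ \emph{split} iff $[u]$ meets both; such a $u$ must
be in $T$. If $t$ is split, the non-empty closed sets $h_t(F \cap [t])$
and $h_t(G \cap [t])$ cover $K_t$. So they share a point $k$, and
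$t \cat k$ is split. By compactness, the union of a non-empty countable
chain of split nodes is split. This produces an uncountable branch of $T$,
a contradiction. The rest follows from Lemma \ref{lemma-fibers}, since
$p_u$ is $\pi_A$ for $A = \{t : t < u\}$.

For (b), list $T$ level by level as $\{t_\alpha : \alpha < \omega_1\}$.
Let $Z_\alpha$ be the image of $X$ under
$\langle h_{t_\beta} : \beta < \alpha \rangle$. By Lemma
\ref{lemma-fibers}, the projection $Z_{\alpha+1} \to Z_\alpha$ has just one
non-trivial fiber, a copy of $K_{t_\alpha}$. The rest of $Z_{\alpha+1}$ is
homeomorphic to an open, hence $\sigma$--compact, subset of $Z_\alpha$.
For limit $\alpha \le \omega_1$, $Z_\alpha$ is the inverse limit of the
earlier spaces. By induction, all $\dim(Z_\alpha) \le 1$, and
$Z_{\omega_1} \cong X$.
\end{proof}

\begin{lemma}
\label{lemma-sphere}
For any stout tree, if $K_0 = S^2$ and $K_\xi = [-1,1]$ for $\xi > 0$,
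then $(1)$--$(3)$ can be satisfied with $X$ locally connected.
\end{lemma}
\begin{proof}
We choose the $h_t$ by recursion on $\lh(t)$ so that each $(p_t,h_t)(X)$
is a $2$--sphere. This is automatic for $t = \emptyset$.

First, suppose that $\emptyset \ne u \in T \cup X$ and that $h_s$ has been
so chosen for all $s < u$. We claim that $p_u(X)$ is a $2$--sphere. This
is given if $\lh(u)$ is a successor. Otherwise, temporarily define each
missing $h_t$ by (1) on $[t]$ and as a constant elsewhere, so that Lemmas
\ref{lemma-fibers} and \ref{lemma-conn} apply. Take successor ordinals
$\alpha_n$ increasing to $\lh(u)$. The compact set $p_u(X)$ is the inverse
limit of the spheres $p_{u \res \alpha_n}(X)$. The bonding maps are
monotone, since their fibers are continuous images of fibers of the
$p_{u \res \alpha_n}$. Now apply (A).

To choose $h_t$ for $t \ne \emptyset$, identify the sphere $p_t(X)$ with
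$\CCC \cup \{\infty\}$, with $t$ at $\infty$. Take a ladder
$\langle x_n \rangle$ to $t$, thinned so that the points $z_n = p_t(x_n)$
satisfy $0 < |z_0| < |z_1| < \cdots$; note that $|z_n| \to \infty$.
Choose a continuous $\theta : [0,\infty) \to \RRR$ such that
$z_n e^{i\theta(|z_n|)}$ has argument $n$ for each $n$. Put
\[
\psi(z) = \frac{z\, e^{i\theta(|z|)}}{1 + |z|} \ \ ,
\qquad g_t(z) = \re \psi(z) \ \ ,
\]
and define $h_t$ by (1) and (2). Then $h_t(x_n) - \cos n \to 0$, which
gives (3).

The set $(p_t,h_t)(X)$ is the graph of $g_t$ together with
$\{\infty\} \times [-1,1]$. Now $\psi$ is a homeomorphism of $\CCC$ onto
the open unit disk. So this set is the image of the closed disk under the
continuous map $w \mapsto (\psi\iv(w), \re w)$, where $\psi\iv(w)$ means
$\infty$ when $|w| = 1$. This map identifies conjugate boundary points and
nothing else. A disk whose upper and lower edges are glued in this way is
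a $2$--sphere.

Finally, for each $x \in X$, $p_x$ is a monotone map onto a sphere which
pins $x$. So $X$ is locally connected.
\end{proof}

To lower the dimension, we replace the sphere at the root by a carpet.

\begin{lemma}
\label{lemma-carpet}
For any stout tree, the $K_\xi$, $D_\xi$, and $h_t$ can be chosen to
satisfy $(1)$--$(3)$ with $X$ a one dimensional locally connected
continuum.
\end{lemma}
\begin{proof}
Let $K_0 \subseteq S^2$ be the Sierpi\'nski carpet, a one dimensional
locally connected continuum, and let $K_\xi = [-1,1]$ for $\xi > 0$.
Applying (B) to the closures of the complementary domains of $K_0$ gives a
monotone surjection $m : K_0 \to S^2$. Its non-trivial fibers are
countably many curves, each nowhere dense in $K_0$. So we may choose $D_0$
to consist of points pinned by $m$.

Let $Y$, with functions $h^Y_t$ and $p^Y_t$, be given by Lemma
\ref{lemma-sphere} for the same tree, with $S^2$ and $m(D_0)$ in
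coordinate $0$. We identify $D_0$ with $m(D_0)$. Let $\mu : X \to Y$ be the
surjection which applies $m$ to the first term of a sequence. Set
$h_\emptyset(x) = x(0)$, and $h_t = h^Y_t \circ \mu$ for $t \ne \emptyset$.

Then $\mu\iv([t]) = [t]$, and $p^Y_t \circ \mu$ is $p_t$ followed by $m$
in coordinate $0$. This gives (1) and (2), and shows that $\mu$ is
continuous. Since $m$ pins the points of $D_0$, any lifting through $\mu$
of a ladder to $t$ is a ladder to $t$, which gives (3). By Lemma
\ref{lemma-conn}, $X$ is a continuum, $\dim(X) = 1$, and $h_\emptyset$ is
monotone. The non-trivial fibers of $\mu$ have the form
$h_\emptyset\iv(m\iv\{k\})$, so $\mu$ is monotone too.

A point of length $1$ is pinned by $h_\emptyset : X \to K_0$, and any other
point is pinned by $\mu : X \to Y$. Both ranges are locally connected, so
$X$ is locally connected.
\end{proof}

\begin{theorem}
\label{thm-refined}
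Assume $\diamondsuit$. Choose one of
\begin{itemize}
\item[a.] the associated tree is Suslin;
\item[b.] the associated tree is special;
\end{itemize}
and one of
\begin{itemize}
\item[$\alpha$.] the space is zero dimensional;
\item[$\beta$.] the space is connected, locally connected, and one
dimensional;
\item[$\gamma$.] the space is connected, locally connected, and infinite
dimensional.
\end{itemize}
Then some HS and HL Aronszajn compactum has both chosen properties. In
case $(a)$, the existence of a Suslin tree can replace $\diamondsuit$.
\end{theorem}
\begin{proof}
Take $T$ from Lemma \ref{lemma-suslin} or Lemma \ref{lemma-special}. Its
restriction to a club is still Suslin or special, respectively. For
$(\alpha)$ and $(\beta)$, apply Lemma \ref{lemma-main} to the space of
Lemma \ref{lemma-zero} or Lemma \ref{lemma-carpet}.

For $(\gamma)$, take the $X$ of $(\beta)$, fix $x_0 \in X$, and attach a
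Hilbert cube $Q = [0,1]^\omega$ at $x_0$:
\[
X' = (X \times \{0\}) \cup (\{x_0\} \times Q) \ \ .
\]
This is an infinite dimensional locally connected continuum of weight
$\aleph_1$. It is HS and HL, since both pieces are, and hence it is first
countable. If the coordinates of $Q$ are listed first, then for a club of
$\alpha$, $\LL_\alpha = \{[t] \times \{0\} : t \in T_\alpha\}$. So $X'$ is
an Aronszajn compactum whose tree is again a restriction of $T$ to a club.
\end{proof}

\end{document}
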